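\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\abr}{r_{\ab}}
\newcommand{\hp}{\hat{p}}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\VV}{\mathbf{V}}
\newcommand{\am}[1]{\underset{#1}{*}}

\title{Changing the prime in the construction of parafree groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

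\begin{document}
\maketitle

\begin{abstract}
A finitely generated group is {\bf parafree} when it is residually nilpotent and its lower central quotients agree with those of a free group. Morales, and Jaikin-Zapirain and Morales, determined which amalgamated products and HNN extensions over a cyclic subgroup have this property. Their proof depends on universal division rings of fractions and $L^2$-Betti numbers.

We give a short proof of both theorems that involves no group rings. The edge group is enlarged by one root of prime degree at a time. A root of degree $p$ is handled with finite $p$-groups. The resulting vertex group is parafree, so a different prime can be used for the next root.
\end{abstract}

\section{Introduction}

How much of a free group can be seen in its quotients? For finite quotients, this is Remeslennikov's question, which asks whether they determine a free group among finitely generated residually finite groups. Nilpotent quotients are known not to suffice. We say that a finitely generated group $G$ has {\bf free nilpotent genus} if there is a free group $F$ with $G/\ga_cG\cong F/\ga_cF$ for all $c$. If $G$ is also residually nilpotent, it is called {\bf parafree}.

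Baumslag found the first non-free examples \cite{Bau67} and developed the basic theory \cite{Bau69}. Many of the known examples split over $\Z$. The next two theorems say when such a splitting produces a parafree group. They are the main results of Morales's thesis \cite{Mor21} and of the paper of Jaikin-Zapirain and Morales \cite{JM21}. We write $\abr(G)$ for the minimal number of generators of $G_{\ab}$, the {\bf abelian rank} of $G$.

\begin{thm}[{\bf Amalgamated products}]\label{A}
An amalgamated product $W=U\am{u=v}V$ of finitely generated groups, with $u,v\neq 1$, is parafree exactly when
\begin{enumerate}
\item $U$ and $V$ are parafree;
\item $uv^{-1}$ is not a proper power in $(U*V)_{\ab}$; and
\item $u$ is not a proper power in $U$, or $v$ is not a proper power in $V$.
\end{enumerate}
Its abelian rank is then $\abr(U)+\abr(V)-1$.
\end{thm}

\begin{thm}[{\bf HNN extensions}]\label{B}
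An HNN extension $W=\lan U,t\mid tut^{-1}=v\ran$ of a finitely generated group, with $u,v\neq 1$, is parafree exactly when
\begin{enumerate}
\item $U$ is parafree;
\item $uv^{-1}$ is not a proper power in $U_{\ab}$;
\item $u$ and $v$ are not both proper powers in $U$; and
\item $u$ survives in some finite nilpotent quotient of $W$.\footnote{This is the condition in \cite[Section 9.2]{Mor21} and \cite{JM21}. The introduction of \cite{Mor21} has $U$ in place of $W$. That is a misprint, as $\lan a,t\mid tat^{-1}=a^2\ran$ shows.}
\end{enumerate}
Its abelian rank is then $\abr(U)$.
\end{thm}

The difficulty in both theorems is the residual nilpotence of $W$. For amalgams of free groups, this follows from work of Baumslag \cite{Bau68} and Azarov \cite{Aza98}. For general vertex groups, \cite{Mor21,JM21} use the method of \cite{Jai24}. They fix a prime $p$, let $G$ be the image of $W$ in its pro-$p$ completion, and prove that a certain $\F_pG$-module is torsion-free over the universal division ring of fractions of $\F_pG$. They then compare its dimension with a mod-$p$ $L^2$-Betti number.

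Our proof lets the prime vary. Suppose that $u$ is not a proper power and that $v=w^n$, where $w$ is not a proper power. If $n$ is a power of $p$, the edge group is closed in the pro-$p$ topology of the vertex groups, and a classical argument shows that $W$ is residually-$p$. For other $n$ there is no such prime. However, a group of free nilpotent genus that is residually-$p$ for one prime is residually-$p$ for all primes. We can therefore deal with the prime factors of $n$ one after another.

For example, let $W=\lan a,b,c\mid a^6b^{10}=c^{15}\ran$. The subgroup $U'=\lan a,b,z\mid a^6b^{10}=z^3\ran$, where $z=c^5$, is residually-$3$ by the classical argument. It has free nilpotent genus, so it is also residually-$5$. The same argument now shows that $W=U'\am{z=c^5}\lan c\ran$ is residually-$5$.

This induction, carried out in Theorem~\ref{tool}, is our contribution. The lemmas that it combines are known in substance, and we prove each of them. Lemma~\ref{genus} is standard and Lemma~\ref{centraliser} is due to Baumslag. Lemma~\ref{vertex} is a rank count from \cite{Mor21,JM21}, whose arguments we also follow for the necessity of the conditions and for the two corollaries. Lemma~\ref{closed} is an instance of Baumslag's filtration method \cite{Bau63}. For criteria of this kind, see \cite{Hig64,KM93,KT98,Sok23} in the case of amalgams and \cite{AF09} in the case of HNN extensions.

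\subsection{Structure of the exposition}
\begin{itemize}
\item {\bf Sections \ref{sBS} and \ref{sprop}} state the textbook facts that we need about splittings and pro-$p$ groups.
\item {\bf Section \ref{spara}} proves two elementary properties of parafree groups.
\item {\bf Section \ref{semb}} contains the induction and the proofs of Theorems \ref{A} and \ref{B}. It also recovers their corollaries on abelian rank $2$ and on graphs of groups.
\end{itemize}

\subsection{Notation and conventions}
\begin{enumerate}
\item The lower central series of $G$ is $(\ga_cG)_{c\geq1}$, and $\ga_\omega G=\bigcap_c\ga_cG$. The centraliser of $x$ in $G$ is $C_G(x)$.
\item A {\bf proper power} is an element $h^k$ with $k\geq2$. Thus an element of $\Z^d$ is not a proper power if and only if it is non-zero modulo every prime, that is, if and only if it belongs to a basis.
\item The pro-$p$ completion of $G$ is $G_{\hp}$, and $d_p(G)=\dim_{\F_p}G/G^p[G,G]$. For a pro-$p$ group $\GG$, generation is topological and $d(\GG)$ is the minimal number of generators.
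\end{enumerate}

\section{Bass-Serre theory}\label{sBS}

We treat the two constructions together.

\begin{defi}\label{splitting}
A {\bf cyclic splitting} of $W$ is a decomposition of one of the types
\[
\text{(A)}\quad W=U\am{u=v}V,\qquad\qquad
\text{(H)}\quad W=\lan U,t\mid tut^{-1}=v\ran,\quad V=U,
\]
where $U,V$ are finitely generated, and $u\in U$ and $v\in V$ are non-trivial elements of the same order. We put $\Ga=U*V$ and $r=uv^{-1}$ in type (A). We put $\Ga=U*\lan t\ran$ and $r=tut^{-1}v^{-1}$ in type (H). In either type, $W=\Ga/\lan\lan r\ran\ran$.
\end{defi}

In type (A), a {\bf reduced word} is a product $g_1\cdots g_m$, with $m\geq 2$, whose letters lie alternately in $U\setminus\lan u\ran$ and $V\setminus\lan v\ran$. In type (H), it is a product $g_0t^{\pm1}g_1\cdots t^{\pm1}g_m$, with $m\geq1$ and $g_i\in U$, such that $g_i\notin\lan u\ran$ in every subword $tg_it^{-1}$ and $g_i\notin\lan v\ran$ in every subword $t^{-1}g_it$.

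\begin{prop}[{\cite[Chapter IV]{LS77}, \cite[Chapter I]{Ser80}}]\label{BS}
The groups $U$ and $V$ embed in $W$. Every element outside $U\cup V$ is represented by a reduced word, and no reduced word represents $1$.

The group $W$ acts on a tree whose vertex stabilisers are the conjugates of $U$ and $V$ and whose edge stabilisers are the conjugates of $\lan u\ran$. A normal subgroup of $W$ that meets $U$ and $V$ trivially is free.
\end{prop}

\begin{lem}\label{root}
Let $u\in U$ have infinite order and let $q\geq2$. Then $z$ is not a proper power in $U\am{u=z^q}\lan z\ran$.
\end{lem}

\begin{proof}
Consider the vertex of the tree whose stabiliser is $\lan z\ran$. Every edge at this vertex has stabiliser $\lan z^q\ran$, so $z$ fixes no other vertex. A root of $z$ commutes with $z$. Hence it fixes this vertex and lies in the infinite cyclic group $\lan z\ran$.
\end{proof}

\section{Pro-$p$ groups}\label{sprop}

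The following facts can be found in \cite{RZ00}.
\begin{itemize}
\item[(P1)] Closed subgroups of free pro-$p$ groups are free pro-$p$.
\item[(P2)] If $G$ is finitely generated, then $d(G_{\hp})=d_p(G)$. In a free pro-$p$ group of finite rank, every element outside the Frattini subgroup belongs to a basis.
\item[(P3)] (Hopf property.) Let $\FF$ be free pro-$p$ of finite rank. A continuous epimorphism of pro-$p$ groups $\GG\to\FF$ with $d(\GG)\leq d(\FF)$ is an isomorphism. In particular, a list of at most $d(\FF)$ generators of $\FF$ is a basis.
\item[(P4)] The completion $(U*V)_{\hp}$ is the free pro-$p$ product of $U_{\hp}$ and $V_{\hp}$. The completion of $\Ga/\lan\lan r\ran\ran$ is the quotient of $\Ga_{\hp}$ by the closed normal subgroup generated by $r$.
\end{itemize}

\section{Parafree groups}\label{spara}

Let $F$ be a free group of finite rank. By theorems of Magnus and Witt, $\bigoplus_c\ga_cF/\ga_{c+1}F$ is a free Lie ring. Its homogeneous components are free abelian of finite rank, and any two of its elements with zero bracket are linearly dependent \cite[Sections 5.6 and 5.7]{MKS66}. In particular, each $F/\ga_cF$ is finitely generated torsion-free nilpotent. Such groups are residually-$p$ for every prime $p$ \cite[Theorem 2.1]{Gru57}, and hence Hopfian.

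The last assertion of the next lemma is what allows us to change the prime.

\begin{lem}\label{genus}
A finitely generated group $G$ has free nilpotent genus if and only if $G_{\hp}$ is free pro-$p$ for every prime $p$. In this case, some homomorphism from a free group to $G$ induces isomorphisms on all lower central quotients, and
\[\ker(G\to G_{\hp})=\ga_\omega G\quad\text{for every prime $p$.}\]
\end{lem}

\begin{proof}
Either condition makes $G_{\ab}$ torsion-free. For the second, this is because $G_{\ab}\otimes\Z_p$ is the abelianisation of $G_{\hp}$. Choose a free group $F$ and a map $f\colon F\to G$ that induces an isomorphism of abelianisations. A subgroup of a nilpotent group that maps onto its abelianisation is the whole group. So the induced maps $f_c\colon F/\ga_cF\to G/\ga_cG$ and $f_{\hp}\colon F_{\hp}\to G_{\hp}$ are onto.

If $G$ has free nilpotent genus, each $f_c$ is bijective because $F/\ga_cF$ is Hopfian. Finite $p$-groups are nilpotent, so each $f_{\hp}$ is bijective too.

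Conversely, if $G_{\hp}$ is free, then $f_{\hp}$ is bijective by (P3). Hence every map from $F/\ga_cF$ onto a finite $p$-group factors through $f_c$. Since $F/\ga_cF$ is residually-$p$, the map $f_c$ is injective.

The formula for the kernel holds because finite $p$-groups are nilpotent and each $G/\ga_cG$ is residually-$p$.
\end{proof}

\begin{lem}[{Baumslag \cite[Theorem 4.2]{Bau69}}]\label{centraliser}
If $G$ is parafree and $1\neq x\in G$, then $C_G(x)$ is infinite cyclic. In particular, $G$ is torsion-free.
\end{lem}

\begin{proof}
By Lemma~\ref{genus}, $\bigoplus_c\ga_cG/\ga_{c+1}G$ is a free Lie ring. As $G$ is residually nilpotent, every $y\neq1$ lies in some $\ga_cG\setminus\ga_{c+1}G$ and so has a non-zero leading term $y^*\in\ga_cG/\ga_{c+1}G$. If $y$ commutes with $x$, then $[x^*,y^*]=0$. Thus $y^*$ has the same degree $c$ as $x^*$ and is a rational multiple of it. It follows that $C_G(x)$ lies in $\ga_cG$ and maps injectively onto a subgroup of rank one of the free abelian group $\ga_cG/\ga_{c+1}G$.
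\end{proof}

\section{Embeddings into free pro-$p$ groups}\label{semb}

Until Section~\ref{sgraph}, $W$ comes with a cyclic splitting and we use the notation of Definition~\ref{splitting}. We first embed the vertex groups in $W_{\hp}$.

\begin{lem}\label{vertex}
Suppose that $W_{\hp}$ is free pro-$p$ and that $u$ has non-trivial image in it. Then the maps $U_{\hp}\to W_{\hp}$ and $V_{\hp}\to W_{\hp}$ are injective, the groups $U_{\hp}$ and $V_{\hp}$ are free pro-$p$, and $r\notin\Ga^p[\Ga,\Ga]$.
\end{lem}

\begin{proof}
Let $\UU$ and $\VV$ be the closures of the images of $U$ and $V$ in $W_{\hp}$. They are free by (P1), with $d(\UU)\leq d_p(U)$ and $d(\VV)\leq d_p(V)$. Let $B$ be the list consisting of a basis of $\UU$, followed by a basis of $\VV$ in type (A), or by the image of $t$ in type (H). Then $B$ generates $W_{\hp}$ and $|B|\leq d_p(\Ga)$.

Suppose that $B$ is a basis of $W_{\hp}$. In type (A), some endomorphism of $W_{\hp}$ is then the identity on $\UU$ and trivial on $\VV$. This is impossible, since the image of $u$ lies in $\UU\cap\VV$. In type (H), choose a continuous map $\chi$ from $\UU$ to a finite $p$-group $P$ with $\chi(u)\neq1$. Map $W_{\hp}$ to the wreath product $P\wr\Z/p$ by sending $\UU$ to the first coordinate via $\chi$, and $t$ to a generator of $\Z/p$. Then $v$ goes to the first coordinate, while $tut^{-1}$ goes to a non-trivial element of a different coordinate. This is impossible too.

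So $B$ is not a basis, and (P3) gives the first inequality in
\[d_p(W)\leq|B|-1\leq d_p(\Ga)-1\leq d_p(W).\]
The last one holds because $W=\Ga/\lan\lan r\ran\ran$. All three are therefore equalities. The second gives $d(\UU)=d_p(U)$ and $d(\VV)=d_p(V)$, so $U_{\hp}\to\UU$ and $V_{\hp}\to\VV$ are isomorphisms by (P3). The third gives $r\notin\Ga^p[\Ga,\Ga]$.
\end{proof}

Next we embed the whole of $W$, provided that the prime suits the splitting.

\begin{lem}\label{closed}
Suppose that $U$ and $V$ are parafree and inject into $W_{\hp}$, and that the indices $|C_U(u):\lan u\ran|$ and $|C_V(v):\lan v\ran|$ are powers of $p$, possibly equal to $1$. Then $W$ is residually-$p$.
\end{lem}

\begin{proof}
We claim that for each $h\in U\setminus\lan u\ran$ there is a map $\pi$ from $W$ to a finite $p$-group with $\pi(h)\notin\lan\pi(u)\ran$. If $[h,u]\neq1$, take any $\pi$ that does not kill $[h,u]$. Otherwise, by Lemma~\ref{centraliser}, we can write $C_U(u)=\lan a\ran$, $u=a^{p^k}$ and $h=a^j$ with $p^k\nmid j$. Take any $\pi$ that does not kill $u$. The order of $\pi(a)$ is then divisible by $p^k$, so $\pi(a)^j\notin\lan\pi(a)^{p^k}\ran$. The same claim holds for $V$ and $v$.

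Let $1\neq g\in W$. If $g\in U\cup V$, it survives in $W_{\hp}$ by hypothesis. Otherwise, represent $g$ by a reduced word. Being reduced amounts to finitely many conditions of the form $g_i\notin\lan u\ran$ or $g_i\notin\lan v\ran$. Taking a product of maps given by the claim, we obtain one map $\pi\colon W\to P$ to a finite $p$-group that preserves all these conditions. Since $\pi(u)$ and $\pi(v)$ are conjugate in $P$, they have the same order. According to the type of the splitting, we can thus form
\[
W_\pi=\pi(U)\am{\pi(u)=\pi(v)}\pi(V)\qquad\text{or}\qquad
W_\pi=\lan\pi(U),t\mid t\pi(u)t^{-1}=\pi(v)\ran .
\]
The map $\pi$ factors as $W\to W_\pi\to P$. The image of $g$ in $W_\pi$ is given by a reduced word, so it is non-trivial.

It remains to see that $W_\pi$ is residually-$p$. The map $W_\pi\to P$ is injective on the vertex groups, so its kernel $K$ is free by Proposition~\ref{BS}, and hence residually-$p$. If $N\unlhd K$ has $p$-power index, the intersection of its finitely many conjugates is a normal subgroup of $p$-power index in $W_\pi$. These intersections meet trivially, as required.
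\end{proof}

We now come to the main step.

\begin{thm}[{\bf Changing the prime}]\label{tool}
Suppose that a cyclic splitting of $W$ has the following properties.
\begin{itemize}
\item[(a)] The groups $U$ and $V$ are parafree.
\item[(b)] The group $W$ has free nilpotent genus and $u\notin\ga_\omega W$.
\item[(c)] The element $u$ is not a proper power in $U$.
\end{itemize}
Then $W$ is parafree.
\end{thm}

\begin{proof}
By Lemma~\ref{centraliser}, $C_U(u)=\lan u\ran$, and we can write $C_V(v)=\lan w\ran$ and $v=w^n$ with $n\geq1$. By Lemma~\ref{genus}, for every prime $p$ the group $W_{\hp}$ is free and $u$ survives in it.

\medskip
{\bf Step 1: $n$ is a power of a prime $p$, possibly $n=1$.} By Lemma~\ref{genus}, the parafree groups $U$ and $V$ embed in their pro-$p$ completions. These embed in $W_{\hp}$ by Lemma~\ref{vertex}. So $W$ is residually-$p$ by Lemma~\ref{closed}, and hence it is parafree.

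\medskip
{\bf Step 2: the general case.} The group $\overline W=W/\ga_\omega W$ is parafree, and the image $\bar u$ of $u$ in it is non-trivial. By Lemma~\ref{centraliser}, the index
\[\ell=|C_{\overline W}(\bar u):\lan\bar u\ran|\]
is finite. We argue by induction on $\ell$. By Step 1, we may assume that $n=qm$ with $q$ prime. Put
\[U'=U\am{u=z^q}\lan z\ran .\]
According to the type of the given splitting, $W$ has the new cyclic splitting
\begin{equation}\label{new}
W=U'\am{z=w^m}V\qquad\text{or}\qquad W=\lan U',t\mid tzt^{-1}=w^m\ran .
\end{equation}
Indeed, $z$ and $w^m$ have infinite order, and eliminating $z$ from these presentations gives back the original ones. In particular, $U'\leq W$.

We first show that $U'$ is parafree. As $z^q=u$, the element $z$ survives in every $W_{\hp}$. Lemma~\ref{vertex}, applied to \eqref{new}, shows that $U'_{\hp}$ is free for every $p$. So $U'$ has free nilpotent genus by Lemma~\ref{genus}. Moreover, $u\notin\ga_\omega U'$ because $\ga_\omega U'\leq\ga_\omega W$. Thus the splitting $U'=U\am{u=z^q}\lan z\ran$ satisfies (a), (b) and (c), with the prime $q$ in the role of $n$. By Step 1, $U'$ is parafree.

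Hence \eqref{new} satisfies (a). It satisfies (b) because $z^q=u\notin\ga_\omega W$, and (c) by Lemma~\ref{root}. Finally, $C_{\overline W}(\bar u)$ is cyclic and contains $\bar z$, so it equals $C_{\overline W}(\bar z)$. The index attached to \eqref{new} is therefore $\ell/q<\ell$, and $W$ is parafree by induction.
\end{proof}

\begin{thm}\label{both}
A group $W$ with a cyclic splitting is parafree exactly when
\begin{enumerate}
\item $U$ and $V$ are parafree;
\item $r$ is not a proper power in $\Ga_{\ab}$;
\item $u$ is not a proper power in $U$, or $v$ is not a proper power in $V$; and
\item $u\notin\ga_\omega W$.
\end{enumerate}
In that case, $\abr(W)=\abr(\Ga)-1$.
\end{thm}

\begin{proof}
Suppose that $W$ is parafree. Then (4) holds, and $U$ and $V$ are residually nilpotent. By Lemma~\ref{genus}, Lemma~\ref{vertex} applies to every prime $p$. It shows that all $U_{\hp}$ and $V_{\hp}$ are free, which gives (1). It also shows that $r$ is non-zero in $\Ga_{\ab}$ modulo every prime, which gives (2).

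Assume that (3) fails, say $u=a^i$ and $v=b^j$ with $a\in U$, $b\in V$ and $i,j\geq2$. Since $U$ and $V$ are torsion-free, $a\notin\lan u\ran$ and $b\notin\lan v\ran$. Put $a'=a$ in type (A) and $a'=tat^{-1}$ in type (H). Both $a'$ and $b$ centralise $v$, but $a'ba'^{-1}b^{-1}$ is a reduced word. So $C_W(v)$ is not cyclic, contrary to Lemma~\ref{centraliser}.

Conversely, assume (1)--(4) and let $p$ be any prime. By (1), Lemma~\ref{genus} and (P4), the group $\Ga_{\hp}$ is free pro-$p$ of rank $\abr(\Ga)$. By (2) and (P2), $r$ belongs to one of its bases. So $W_{\hp}$ is free of rank $\abr(\Ga)-1$ by (P4). By Lemma~\ref{genus}, $W$ has free nilpotent genus, and its abelian rank is $\abr(\Ga)-1$.

We may exchange the roles of $u$ and $v$, by swapping the factors in type (A) or inverting $t$ in type (H). So we can assume that $u$ is not a proper power in $U$, and Theorem~\ref{tool} shows that $W$ is parafree.
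\end{proof}

\subsection{Amalgamated products}

\begin{proof}[Proof of Theorem \ref{A}]
It suffices to check that, in type (A), condition (4) of Theorem~\ref{both} follows from (1) and (2). If $u$ and $v$ are non-zero in the free abelian groups $U_{\ab}$ and $V_{\ab}$, then $u$ is non-zero in $W_{\ab}=(U_{\ab}\oplus V_{\ab})/\lan(u,-v)\ran$.

Otherwise, by symmetry, we can assume that $u\in[U,U]$. By (2), $v$ then belongs to a basis of $V_{\ab}$, so there is a homomorphism $V\to\lan u\ran$ with $v\mapsto u$. Together with the identity of $U$, it defines a retraction $W\to U$. Since $U$ is residually nilpotent, $u\notin\ga_\omega W$.
\end{proof}

\subsection{HNN extensions}

\begin{proof}[Proof of Theorem \ref{B}]
This is Theorem~\ref{both} in type (H). Indeed, $\Ga_{\ab}=U_{\ab}\oplus\Z$, and the image of $r$ is that of $uv^{-1}$ in the first summand. Also, finitely generated nilpotent groups are residually finite, so $u\notin\ga_\omega W$ if and only if $u$ survives in a finite nilpotent quotient of $W$.
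\end{proof}

\begin{cor}[{\bf Abelian rank 2}]
If $\abr(U)=2$, then condition (4) of Theorem~\ref{B} can be replaced by the condition that $u$ and $v$ generate a copy of $\Z^2$ in $U_{\ab}$.
\end{cor}

\begin{proof}
Assume (1) and (2). If $u$ and $v$ are independent in $U_{\ab}\cong\Z^2$, then $u$ is non-zero in $W_{\ab}=(U_{\ab}/\lan u-v\ran)\oplus\Z$, so (4) holds.

If they are dependent, then $u\in\lan u-v\ran$ in $U_{\ab}$, by (2). Let $N$ be the normal closure of $uv^{-1}$ in $U$, and let $\pi\colon W\to Q$ be a nilpotent quotient. The nilpotent group $\pi(U)/\pi(N)$ has cyclic abelianisation, so it is cyclic. It is therefore a quotient of $U_{\ab}/\lan u-v\ran$, and hence $\pi(u)\in\pi(N)$. Let $M$ be the normal closure of $\pi(u)$ in $Q$. Since $uv^{-1}=utu^{-1}t^{-1}$ in $W$, we have $\pi(N)\leq[M,Q]$. Thus $M=[M,Q]$, which forces $M=1$. So (4) fails.
\end{proof}

\subsection{General fundamental groups}\label{sgraph}

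The extension to several edges, \cite[Corollary 1.4]{JM21}, is a formal consequence.

\begin{cor}
Let $W$ be the fundamental group of a finite connected graph of groups with finitely generated vertex groups $G_y$ and cyclic edge groups $G_e$. Let $b$ be the first Betti number of the graph. Then $W$ is parafree exactly when
\begin{enumerate}
\item every $G_y$ is parafree;
\item $W_{\ab}$ is free abelian of rank $\sum_y\abr(G_y)-\sum_e\abr(G_e)+b$;
\item $C_W(x)$ is cyclic for every $x\neq1$; and
\item every non-trivial $G_e$ has non-trivial image in some finite nilpotent quotient of $W$.
\end{enumerate}
\end{cor}

\begin{proof}
A free product of two finitely generated groups is parafree if and only if both factors are. This follows from Lemma~\ref{genus}, (P1), (P4) and Gruenberg's theorem that free products of residually-$p$ groups are residually-$p$ \cite{Gru57}.

We use induction on the number of edges. With no edges, the claim follows from Lemmas \ref{genus} and \ref{centraliser}. Otherwise, remove an edge $e$ and let $W_i$ be the fundamental groups of the one or two remaining components. Then $W$ is $W_1*W_2$ or $W_1*\Z$ if $G_e=1$, and it has a cyclic splitting with vertex groups $W_i$ if $G_e\neq 1$.

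If $W$ is parafree, so are the $W_i$, by the above and Theorem~\ref{both}. Induction and the rank formula of that theorem give (1) and (2). Lemmas \ref{centraliser} and \ref{genus} give (3) and (4).

Conversely, assume (1)--(4). The group $W_{\ab}$ is the quotient of the free abelian group $\Z^b\oplus\bigoplus_y(G_y)_{\ab}$ by one relator for each non-trivial edge group. Condition (2) says that these relators form part of a basis. In this form it passes to connected subgraphs, as do (1), (3) and (4). So the $W_i$ are parafree, and we are done if $G_e=1$. If $G_e\neq1$, we apply Theorem~\ref{both}. Its second condition holds because the relators form part of a basis. Its third follows from (3), by the commutator argument in its proof. Its fourth follows from (4).
\end{proof}

\end{document}
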